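\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Dissipation bounds the linewidth of stochastic oscillators at any noise strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $\cN$ of coherent oscillations of a weakly noisy limit cycle cannot exceed $\Sigma/2\pi$, where $\Sigma$ is the entropy produced per period. At finite noise this statement is false if coherence is defined by the slowest eigenvalue of the dynamics. We prove that it is true, with the same constant, if frequency and correlation time are read from the maximum-likelihood Lorentzian fit to the power spectrum of a phase. The result covers stationary overdamped diffusions and Markov jump processes of any dimension and noise strength, and it tightens when the line is not Lorentzian. If coherence is measured by the height of the spectrum instead, we obtain $\cN\le\Sigma/2\pi+0.6005\ldots$ and show that the additive constant is optimal.
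\end{abstract}

\maketitle

\emph{Introduction.} Precision has a thermodynamic price in small systems. For currents, it is quantified by uncertainty relations that hold at any noise strength \cite{barato,gingrich}. For autonomous oscillators, the relevant figure of merit is the quality factor of the signal, which also grows with the free energy consumed \cite{cao}. Oberreiter, Seifert, and Barato conjectured that the angular frequency $\omega$, the correlation time $\tau_c$, and the entropy production rate $\dot\Sigma$ (with $k_B=1$) obey \cite{obs}
\begin{equation}\label{conj}
\cN:=\omega\tau_c\le\frac{\Sigma}{2\pi},\qquad \Sigma:=\frac{2\pi}{\omega}\dot\Sigma,
\end{equation}
whenever $\cN\ge1$. In their formulation, $i\omega-1/\tau_c$ is the slowest nonzero eigenvalue of the Markov generator.

Santolin and Falasco established \eqref{conj} for limit cycles in the limit of vanishing noise, provided that the noise is isotropic or the system is close to a Hopf bifurcation \cite{sf}. Nagayama and Ito removed these two provisos, still at vanishing noise \cite{ni}. At finite noise, the bound is known for linear dynamics \cite{nki} and, with $\omega$ the mean phase velocity, under a condition on the phase-current fluctuations \cite{kolchinsky}. The eigenvalue conjecture itself has been disproved by Shiraishi \cite{shiraishi26}. The general inequalities that replace it depend on the eigenfunction, through its extreme values \cite{gu,mzg} or its gradient \cite{zheng}. This leaves the question of whether the position and width of an observed spectral line obey \eqref{conj} when the noise is not weak.

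Here we show that they do. We consider stationary Markov processes $x(t)$ whose variables are even under time reversal. They include jump processes, such as reaction networks and electronic circuits of any size, and the overdamped dynamics
\begin{equation}\label{langevin}
\dot x=F(x)+\sqrt{2\epsilon D(x)}\,\xi(t),
\end{equation}
with $x\in\mathbb{R}^d$, unit white noise $\xi$, a positive definite diffusion matrix $D$, and any $\epsilon>0$. No limit cycle needs to exist. We prove that the Lorentzian fit to the spectrum of any phase satisfies a strengthened form of \eqref{conj}, Eq.~\eqref{main1}, which reduces to the bounds of Refs.~\cite{sf,ni} as $\epsilon\to0$. We then find the optimal counterpart of \eqref{conj} for the height of the spectrum, Eq.~\eqref{main2}.

\emph{Coherence at finite noise.} Assign a phase $\theta(x)$ to each state and set $f:=e^{i\theta}$. The assignment may be discontinuous and may ignore most degrees of freedom. The correlation function and the power spectrum are
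\begin{equation}\label{corr}
C(t):=\mean{f(x(t))f^*(x(0))}=\int d\nu\,S(\nu)e^{i\nu t}.
\end{equation}
Since $C(0)=1$, the spectrum is a probability distribution of frequencies. We define $\omega$ and $\gamma=1/\tau_c$ as the center and half-width of its maximum-likelihood Lorentzian fit. Namely, they maximize
\begin{equation}\label{likelihood}
\Lambda(\omega,\gamma):=\int d\nu\,S(\nu)\ln\frac{\gamma\,(1+\nu^2)}{\gamma^2+(\nu-\omega)^2}.
\end{equation}
The factor $1+\nu^2$, in any unit of time, makes the integral converge and does not affect the maximizer. In terms of the Laplace transform $\hat C(z):=\int_0^\infty dt\,e^{-zt}C(t)$ at $z=\gamma+i\omega$, we have $\partial_\omega\Lambda=2\im\hat C$ and $\partial_\gamma\Lambda=1/\gamma-2\re\hat C$. The fit therefore solves
\begin{equation}\label{fit}
2\gamma\,\hat C(\gamma+i\omega)=1.
\end{equation}
In the time domain, \eqref{fit} says that the damped oscillation $e^{i\omega t-t/\tau_c}$ is orthogonal, on $t\ge0$, to the residual $C(t)-e^{i\omega t-t/\tau_c}$. We denote the size of this residual by
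\begin{equation}\label{Delta}
\Delta:=\sup_{t\ge0}\big|C(t)-e^{i\omega t-t/\tau_c}\big|.
\end{equation}

Equation \eqref{fit} has exactly one solution with $\gamma>0$ if no delta peak of $S$ carries half of the power or more \cite{copas,de} (see the Supplementary Material, SM, Sect.~I). For a mixing process this only requires $|\mean{f}|^2<1/2$, which excludes a phase that stays mostly in one direction. If $C$ is a single damped oscillation, the fit returns its frequency and decay time. Conjugating $f$ if needed, we take $\omega>0$, since there is nothing to bound at $\omega=0$.

\emph{Finite-noise analysis.} The entropy $\dot\Sigma\delta$ produced in a time $\delta$ is the relative entropy between the stationary path measure and its time reverse \cite{ls,seifert,dacosta}. Relative entropy cannot increase when only the endpoints of the path are kept. Thus, if $p(x,y)$ is the joint law of $x(0)$ and $x(\delta)$, and $\tilde p(x,y):=p(y,x)$,
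\begin{equation}\label{kl}
\dot\Sigma\,\delta\ge\frac12\int(p-\tilde p)\ln\frac{p}{\tilde p}\ge\int\frac{(p-\tilde p)^2}{p+\tilde p}.
\end{equation}
The second step is the inequality between the logarithmic and the arithmetic mean. An antisymmetric function $a(x,y)$ has average $\frac12\int a\,(p-\tilde p)$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{twopoint}
\mean{a}^2\le\tfrac12\dot\Sigma\,\delta\mean{a^2}.
\end{equation}
We choose $a=\im(h_0^*h_\delta)$, where $h_t:=h(x(t))$ and $h$ is a complex function with finite fourth moment. With this choice, \eqref{twopoint} is the correlation bound of Raux, Maier, and Seifert \cite{rms}, which Zheng applied to eigenfunctions \cite{zheng}. Two further steps turn it into a statement about the linewidth.

First, we eliminate $\mean{a^2}$. Expanding the squares and using $a^2=|h_0|^2|h_\delta|^2-(\re h_0^*h_\delta)^2$, one checks the identity
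\begin{multline}\label{squares}
a^2+\big(|h_0|^2-\re h_0^*h_\delta\big)^2+\tfrac12\big(|h_0|^2-|h_\delta|^2\big)^2\\
=\tfrac12\big(|h_\delta|^4-|h_0|^4\big)-2|h_0|^2\re\big[h_0^*(h_\delta-h_0)\big].
\end{multline}
The first term on the right has zero mean by stationarity. Let $P_th(x)$ be the average of $h(x(t))$ given $x(0)=x$. Dropping the last two squares on the left, we find
\begin{equation}
\mean{a^2}\le-2\re\mean{|h|^2h^*(P_\delta h-h)},
\end{equation}
while $\mean{a}=\im\mean{h^*(P_\delta h-h)}$. Suppose that $(P_\delta h-h)/\delta$ converges in fourth mean as $\delta\to0$. The limit is $\cL h$, with $\cL$ the backward generator, and \eqref{twopoint} becomes
\begin{equation}\label{quartic}
\big(\im\mean{h^*\cL h}\big)^2\le-\dot\Sigma\,\re\mean{|h|^2h^*\cL h}.
\end{equation}

Second, we take for $h$ the expected future signal, filtered by the fitted oscillation:
\begin{equation}\label{filter}
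h:=2\gamma\int_0^\infty dt\,e^{-zt}P_tf,\qquad z=\gamma+i\omega.
\end{equation}
The Markov property gives $P_\delta h=e^{z\delta}(h-2\gamma\int_0^\delta dt\,e^{-zt}P_tf)$. For stationary processes with right-continuous paths, $P_t$ is a strongly continuous contraction semigroup in fourth mean. Hence the required limit exists without any smoothness of $f$, and
\begin{equation}\label{resolvent}
\cL h=(\gamma+i\omega)h-2\gamma f.
\end{equation}
The fit condition \eqref{fit} reads $\mean{f^*h}=1$. Setting $\rho:=h-f$ and $u:=\mean{|\rho|^2}$, we therefore have
\begin{equation}\label{orth}
\mean{f^*\rho}=0,\qquad\mean{|h|^2}=1+u.
\end{equation}
Equation \eqref{resolvent} then yields
\begin{align}
\im\mean{h^*\cL h}&=\omega(1+u),\\
-\re(h^*\cL h)&=\gamma\big(|f|^2-|\rho|^2\big),
\end{align}
the latter holding state by state. Substitution in \eqref{quartic} gives
\begin{equation}\label{master}
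\omega^2\tau_c(1+u)^2\le\dot\Sigma\mean{|h|^2\big(|f|^2-|\rho|^2\big)}.
\end{equation}
Because $|f|=1$, the average on the right is at most $\mean{|h|^2}=1+u$, so that
\begin{equation}\label{withu}
\omega^2\tau_c(1+u)\le\dot\Sigma.
\end{equation}

As $u\ge0$, this already proves \eqref{conj}. The remainder $u$ can be traded for the measurable residual \eqref{Delta}. Indeed, the time-reversed process obeys \eqref{withu} with its own remainder $\tilde u$, and $\Delta\le9\sqrt{u\tilde u}$ (see SM, Sect.~II). This gives our first main result,
\begin{equation}\label{main1}
\cN\le\Big(1+\frac{\Delta}{9}\Big)\cN\le\frac{\Sigma}{2\pi}.
\end{equation}
In particular, a clock that operates near the thermodynamic limit must have a nearly exponential correlation function at all times. The equality $\cN=\Sigma/2\pi$ forces $u=0$, in which case $f$ is an eigenfunction of $\cL$.

\emph{Weak-noise limit.} Let the stationary state concentrate on a stable limit cycle as $\epsilon\to0$, and let $\theta$ be its asymptotic phase. The standard description of phase diffusion, which is the starting point of Refs.~\cite{sf,ni}, states that
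\begin{equation}\label{weak}
e^{-i\Omega_\epsilon t}C(t)\to e^{-t/\tau_\epsilon}\quad\text{at fixed }t/\tau_\epsilon.
\end{equation}
Here $\Omega_\epsilon$ tends to the deterministic frequency and $\tau_\epsilon\propto1/\epsilon$ is given by Floquet theory \cite{vance,gaspard}. The fit depends continuously on $C$ (see SM, Sect.~I), so \eqref{weak} implies $\omega/\Omega_\epsilon\to1$ and $\tau_c/\tau_\epsilon\to1$. Equation \eqref{main1} thus contains the weak-noise bound for every diffusion matrix and every distance from a bifurcation. The same holds for the macroscopic limit of jump processes.

Continuity also distinguishes \eqref{main1} from bounds on the initial slope of $C$ \cite{ohga,shiraishi23}. If the phase of a diffusion is digitized, however finely, then $1-\re C(t)\propto\sqrt t$ at short times and the initial decay rate is infinite. The fitted $\omega$ and $\tau_c$ change by an amount that vanishes with the digitization step.

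\emph{Run-and-tumble rotor.} A solvable non-Gaussian example, also studied in Ref.~\cite{kolchinsky}, is $\dot\theta=\Omega+v\sigma(t)+\sqrt{2D}\,\xi$, where $\sigma=\pm1$ flips at rate $w$. Its entropy production rate is $\dot\Sigma=(\Omega^2+v^2)/D$, and
\begin{equation}
\frac{1}{\hat C(\gamma+i\Omega)}=\gamma+D+\frac{v^2}{\gamma+D+2w}.
\end{equation}
Equation \eqref{fit} is solved by $\omega=\Omega$ and $(\gamma-D)(\gamma+D+2w)=v^2$, whence
\begin{equation}
\frac{2\pi\cN}{\Sigma}=\frac{\Omega^2}{\Omega^2+v^2}\,\frac{D}{\sqrt{(D+w)^2+v^2}-w}.
\end{equation}
For fast tumbling, $\gamma\simeq D+v^2/2w$ is the usual phase diffusion constant. For $v>w$, two modes with different frequencies decay at the same rate, and the fit remains unique. At $v=0$ the ratio equals one for all $\Omega$ and $D$. Hence \eqref{main1} is saturated at every value of $\cN$.

\emph{Extension to fluctuating amplitudes.} The derivation of \eqref{master} used only $\mean{|f|^2}=1$ and $\kappa:=\mean{|f|^4}<\infty$. It therefore applies to complex signals whose amplitude fluctuates, such as noise-induced quasicycles. Estimating its right-hand side (see SM, Sect.~III), we obtain
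\begin{equation}\label{amplitude}
\cN\le(2\kappa-1)\frac{\Sigma}{2\pi}.
\end{equation}
If $f$ is an eigenfunction with eigenvalue $-\lambda_R+i\lambda_I$, then $h=f$ and \eqref{master} gives directly
\begin{equation}\label{eigen}
\dot\Sigma\ge\frac{\lambda_I^2}{\kappa\,\lambda_R}.
\end{equation}
This strengthens the bound of Gu \cite{gu}, which has $\max|f|^2\ge\kappa$ in place of $\kappa$. It also reconciles \eqref{main1} with the counterexample of Ref.~\cite{shiraishi26}. An eigenvalue can stay coherent at vanishing cost only if $\kappa$ diverges, that is, if its eigenfunction takes large values on rarely visited states.

\emph{Height of the spectrum.} Another common measure of coherence is the integrated correlation time at a frequency $\omega>0$,
\begin{equation}\label{taustar}
\tau_*:=\limsup_{\eta\to0^+}\re\hat C(\eta+i\omega).
\end{equation}
It equals $\pi S(\omega)$ wherever $S$ is continuous, and it coincides with $\tau_c$ at the center of a Lorentzian. Dechant showed for real observables that dissipation limits the height of spectral peaks \cite{dechant}. For phases, the optimal limit can be found exactly. Let $\omega$ now be arbitrary, and set $\cN_*:=\omega\tau_*$ and $\Sigma=2\pi\dot\Sigma/\omega$.

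The filtered signal \eqref{filter} has no a priori bound when the damping is removed at fixed prefactor, and the quartic weight in \eqref{quartic} is no longer adequate. Replacing it with a weight that grows only quadratically at large $|h|$ (see SM, Sect.~IV), we obtain our second main result: every signal with $|f|\le1$ satisfies
\begin{equation}\label{main2}
\cN_*\le\frac{\Sigma}{2\pi}+c,\qquad c:=2g^{5/2}=0.6005\ldots,
\end{equation}
where $g:=(\sqrt5-1)/2$.

Equality holds for uniform diffusion on a ring with drift $g^2\omega$ and diffusion constant $\sqrt g\,\omega$, which has $\Sigma=2\pi g^{7/2}\simeq1.17$. At every larger $\Sigma$, the right-hand side of \eqref{main2} is approached by a rotor that switches rarely from this regime to a much more coherent one. Its spectrum is a narrow line on the flank of a broad one. Thus \eqref{conj} can fail for the integrated correlation time, even at large dissipation, and $c$ is exactly the supremum of the violation.

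\emph{Conclusion.} The dissipation-coherence bound does not rely on weak noise, Gaussian fluctuations, or a dominant mode. In the form \eqref{main1}, it is a property of the spectral line of any phase of a stationary Markov process with time-even variables. The models examined in Ref.~\cite{sf} therefore obey it at any temperature, capacitance, or number of molecules. For inference, \eqref{main1} requires only the two-point function of one observed phase, with no knowledge of the generator or its eigenfunctions.

Two limitations remain. The fit needs both quadratures of the oscillation, because the symmetric spectrum of a real signal gives $\omega=0$. Moreover, underdamped clocks are not covered, since reversing the momenta changes \eqref{kl}.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\Large Supplementary Material}
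\end{center}

\section{Existence, uniqueness, and continuity of the Lorentzian fit}

The facts in this section are known for the Cauchy likelihood and for the equivalent notion of conformal barycenter \cite{copas,de,mccullagh,severa}. We recall the argument, assuming that every atom of $S$ has weight less than $1/2$.

Regard $\omega+i\gamma$ as a point of the hyperbolic upper half-plane. A real M\"obius map of $\nu$ with positive determinant sends a Lorentzian to a Lorentzian, and moves $\omega+i\gamma$ by the same map. The integrand of \eqref{likelihood} is the logarithm of a ratio of two Lorentzians. Hence $\Lambda$ changes only by a constant if $S$ is transported as well, now as a measure on $\mathbb{R}\cup\{\infty\}$. In this way any oriented geodesic can be brought to $\omega=0$, $\gamma=e^s$, along which
\begin{equation}
\Lambda=-\int d\nu\,S(\nu)\ln\frac{e^s+\nu^2e^{-s}}{1+\nu^2}.
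\end{equation}
The logarithm is strictly convex in $s$, except at $\nu=0$ and $\nu=\infty$, where it equals $s$ and $-s$. These two points do not carry all the weight, so $\Lambda$ is strictly concave. Its slope tends to $2S(\{\infty\})-1<0$ as $s\to\infty$. A nonempty superlevel set of $\Lambda$ is therefore closed, geodesically convex, and contains no ray, so it is compact. The maximum is attained, and by strict concavity it is the only stationary point.

Suppose next that correlation functions $C_n$ converge pointwise to $C$. By L\'evy's theorem $S_n\to S$ weakly, and for large $n$ the atoms of $S_n$ also have weight less than $1/2$. The integrand of \eqref{likelihood} is bounded and continuous in $\nu$, and its derivatives in $\omega$ and $\gamma$ are bounded by $1/\gamma$. Thus $\Lambda_n\to\Lambda$ uniformly on compact sets. Any neighborhood of the maximizer of $\Lambda$ then contains, for large $n$, a local maximum of $\Lambda_n$, which must be the unique fit to $S_n$.

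Finally, the fit is covariant under shifts and dilations of $\nu$. Applying the continuity statement to the rescaled functions in \eqref{weak} gives $\tau_c/\tau_\epsilon\to1$ and $(\omega-\Omega_\epsilon)\tau_\epsilon\to0$.

\section{Relation between the remainder and the line shape}

Write $\lambda:=i\omega-\gamma$ and $\|\cdot\|:=\mean{|\cdot|^2}^{1/2}$. Equation \eqref{resolvent} is equivalent to $\cL h=\lambda h+2\gamma\rho$. Integrating $\partial_tP_th=P_t\cL h$ and substituting $h=f+\rho$, we find
\begin{equation}\label{duhamel}
P_tf-e^{\lambda t}f=e^{\lambda t}\rho-P_t\rho+2\gamma\int_0^tds\,e^{\lambda(t-s)}P_s\rho.
\end{equation}
The right-hand side is a superposition of the functions $P_s\rho$, $s\ge0$, with total absolute weight $e^{-\gamma t}+1+2(1-e^{-\gamma t})\le3$. Since $\|P_s\rho\|\le\|\rho\|$,
\begin{equation}\label{forward}
\|P_tf-e^{\lambda t}f\|\le3\sqrt u.
\end{equation}

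The time-reversed process is stationary and Markov. It has the same $\dot\Sigma$, and its semigroup is the adjoint $\tilde P_t$ of $P_t$. Its correlation function is $C^*(t)$, so its fit is $(-\omega,\tau_c)$. Let $\tilde u$ be the corresponding remainder. Then \eqref{withu} holds with $\tilde u$ in place of $u$, and \eqref{forward} becomes $\|\tilde P_sf-e^{\lambda^*s}f\|\le3\sqrt{\tilde u}$. Using $\mean{f^*\rho}=0$,
\begin{equation}
|\mean{f^*P_s\rho}|=\big|\big\langle(\tilde P_sf-e^{\lambda^*s}f)^*\rho\big\rangle\big|\le3\sqrt{u\tilde u}.
\end{equation}
Multiplying \eqref{duhamel} by $f^*$ and averaging now gives $|C(t)-e^{\lambda t}|\le9\sqrt{u\tilde u}$. Hence $\max(u,\tilde u)\ge\Delta/9$, which proves \eqref{main1}.

\section{Signals with fluctuating amplitude}

Let $A:=|f|^2$, $B:=|\rho|^2$, and $X:=\re(f^*\rho)$. We have $\mean A=1$, $\mean{A^2}=\kappa$, $\mean B=u$, and $X^2\le AB$, while $\mean X=0$ by \eqref{orth}. The average on the right of \eqref{master} is
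\begin{equation}
M:=\mean{(A+B+2X)(A-B)}=\kappa-\mean{B^2}+2\mean{X(A-B-1)}.
\end{equation}
State by state,
\begin{align}
2X(A-B-1)&\le2AB+\tfrac12(A-1-B)^2\nonumber\\
&=2B+\tfrac12(A-1+B)^2\le2B+(A-1)^2+B^2.
\end{align}
Therefore $M\le2\kappa-1+2u\le(2\kappa-1)(1+u)^2$, where we used $\kappa\ge1$. Together with \eqref{master}, this is \eqref{amplitude}.

\section{Optimal bound on the height of the spectrum}

We choose the unit of time so that $\omega=1$. The claim \eqref{main2} then reads $\tau_*\le\dot\Sigma+c$.

\subsection{\emph{A family of lower bounds on the dissipation}}

For $\zeta\in\mathbb{C}$ and $r=|\zeta|$, define $\Psi(\zeta):=[k(r)+il(r)]\,\zeta/r$. The real functions $k$ and $l$ are continuous and piecewise smooth, with $k\propto r^3$ and $l\propto r$ near the origin, so that $\Psi$ is smooth there. We assume
\begin{equation}\label{condA}
k'\ge0,\qquad4kr\ge l^2r^2,\qquad(l-rl')^2\le k'\,(4kr-l^2r^2),
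\end{equation}
and show that every bounded $h$ for which $\cL h$ exists obeys
\begin{equation}\label{family}
\re\mean{\Psi(h)^*\cL h}\le\dot\Sigma.
\end{equation}

Join $h_0$ to $h_\delta$ by the segment $\zeta_s=h_0+s(h_\delta-h_0)$, $0\le s\le1$. Put $r=|\zeta_s|$, and let dots on $r$ and $q$ denote derivatives in $s$. The quantity $\im[\zeta_s^*(h_\delta-h_0)]=a$ is constant along the segment, and $\ddot r=a^2/r^3$ for $r>0$. Define
\begin{equation}
q(s):=\re\big[\Psi(\zeta_s)^*(h_\delta-h_0)\big]=k\dot r+\alpha,\qquad\alpha(s):=\frac{la}{r}.
\end{equation}
This function is continuous and piecewise smooth, and
\begin{equation}
\dot q-\frac{\alpha^2}{4}=k'\dot r^2+(rl'-l)\,\dot r\,\frac{a}{r^2}+\Big(kr-\frac{l^2r^2}{4}\Big)\Big(\frac{a}{r^2}\Big)^2\ge0,
\end{equation}
because \eqref{condA} makes the quadratic form in $\dot r$ and $a/r^2$ positive semidefinite. With $G(r):=\int_0^rk$, integration by parts gives
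\begin{equation}\label{taylor}
q(0)=\int_0^1ds\,[q-(1-s)\dot q]\le G(|h_\delta|)-G(|h_0|)+\int_0^1ds\Big[\alpha-(1-s)\frac{\alpha^2}{4}\Big].
\end{equation}
The terms in $G$ cancel on average. Exchanging the two endpoints sends $\alpha(s)$ to $-\alpha(1-s)$. We symmetrize the average of \eqref{taylor} under this exchange and then maximize the integrand over $\alpha$:
\begin{align}
\mean{q(0)}&\le\frac12\int_0^1ds\int\Big\{(p-\tilde p)\alpha-[(1-s)p+s\tilde p]\frac{\alpha^2}{4}\Big\}\nonumber\\
&\le\frac12\int_0^1ds\int\frac{(p-\tilde p)^2}{(1-s)p+s\tilde p}
=\frac12\int(p-\tilde p)\ln\frac{p}{\tilde p}\le\dot\Sigma\,\delta.
\end{align}
The last step is \eqref{kl}. Since $\mean{q(0)}=\re\mean{\Psi(h)^*(P_\delta h-h)}$, dividing by $\delta\to0$ proves \eqref{family}.

Now fix $\eta>0$ and take $h=\int_0^\infty dt\,e^{-(\eta+i)t}P_tf$. Then $|h|\le1/\eta$, $\cL h=(\eta+i)h-f$, and $\re\hat C(\eta+i)=\re\mean{h^*f}$. With $r=|h|$, Eq.~\eqref{family} becomes $\mean{(\eta k+l)r}-\re\mean{\Psi(h)^*f}\le\dot\Sigma$. Using $k\ge0$ and $|f|\le1$, we get
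\begin{equation}
\re\hat C(\eta+i)\le\dot\Sigma+\mean{\re[(h+\Psi(h))^*f]-lr}
\le\dot\Sigma+\mean{\sqrt{(r+k)^2+l^2}-lr}.
\end{equation}
Equation \eqref{main2} therefore follows if we exhibit $k$ and $l\ge0$ that satisfy \eqref{condA} and
\begin{equation}\label{condB}
(c+lr)^2-(r+k)^2-l^2\ge0\qquad\text{for all }r\ge0.
\end{equation}

\subsection{\emph{Choice of the weight}}

The function $2g^{3/2}r-2+5/(4r^2)$ is negative at $r=\sqrt2$ and positive at $r=3/2$. Let $r_1$ be a zero between these values, and set
\begin{equation}
(k,l)=\begin{cases}
\big(g^3r^3,\ 2g^{3/2}r\big),&r<r_1,\\[4pt]
\Big(r+\dfrac13-\dfrac{3}{2r},\ 2-\dfrac{5}{4r^2}\Big),&r\ge r_1.
\end{cases}
\end{equation}
Then $l$ is continuous and nonnegative. The jump of $k$ at $r_1$ is removed below.

For $r<r_1$, conditions \eqref{condA} hold because $k'\ge0$, $l=rl'$, and $4kr=l^2r^2$. Using $g^2=1-g$, which implies $g^2(2+g)=1$ and $g^6+4g^3=1$, the left-hand side of \eqref{condB} factorizes:
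\begin{equation}
4g^3(g+r^2)^2-r^2(1+g^3r^2)^2-4g^3r^2=g^5(r^2-1)^2(4-gr^2)\ge0.
\end{equation}

For $r\ge r_1$, put $y:=1/r\in(0,1/\sqrt2)$. Here $k'\ge1$, so \eqref{condA} follows from the positivity of
\begin{equation}
Q_1(y):=4kr-l^2r^2-(l-rl')^2=\frac{4}{3y}-5+\frac{215}{16}y^2-\frac{225}{16}y^4.
\end{equation}
The second derivative $Q_1''=8/(3y^3)+215/8-675y^2/4$ is decreasing, and is positive at $y=1/2$. Thus $Q_1$ is convex up to a point beyond $1/2$ and concave afterwards. On the convex part it lies above its tangent at $y=3/7$. This tangent is positive on the whole interval, since $Q_1(3/7)>0.10$ and $-0.17<Q_1'(3/7)<0$. On the concave part the minimum is at an endpoint, and $Q_1(1/\sqrt2)>0.08$. Hence $Q_1>0$.

Since $c>3/5$, the left-hand side of \eqref{condB} for $r\ge r_1$ exceeds
\begin{equation}
Q_2(y):=\Big(\frac35+lr\Big)^2-(r+k)^2-l^2=\frac{16}{15y}-\frac{619}{225}-\frac y2+\frac{69}{16}y^2-\frac{25}{16}y^4.
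\end{equation}
The second derivative $Q_2''=32/(15y^3)+69/8-75y^2/4$ is decreasing and is still positive at $y=1/\sqrt2$, so $Q_2$ is convex on the interval. Its tangent at $y=4/7$ is positive there, because $Q_2(4/7)>0.07$ and $|Q_2'(4/7)|<0.01$. Hence $Q_2>0$.

It remains to make $k$ continuous. Its left limit at $r_1$ is $l^2r_1/4$, so $Q_1>0$ shows that the jump is upward. On a short interval ending at $r_1$, we add to $k$ a linear ramp that rises from zero to the size of the jump. Conditions \eqref{condA} are preserved, since $l=rl'$ there and both $k$ and $k'$ only increase. Condition \eqref{condB} is preserved if the interval is short enough, because it is strict at $r_1$ for the upper value of $k$. This completes the proof of \eqref{main2}.

\subsection{\emph{Saturation of the bound}}

For uniform diffusion on a ring, $\dot\theta=\Omega+\sqrt{2D}\,\xi$, the signal $f=e^{i\theta}$ has $C(t)=e^{(i\Omega-D)t}$. At $\omega=1$,
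\begin{equation}
\tau_*=\frac{D}{D^2+(1-\Omega)^2},\qquad\dot\Sigma=\frac{\Omega^2}{D}.
\end{equation}
The values $\Omega=g^2$ and $D=\sqrt g$ give $\tau_*=\sqrt g$ and $\dot\Sigma=g^{7/2}$. Their difference is $\sqrt g\,(1-g^3)=2g^{5/2}=c$.

To reach larger dissipation, let $(\Omega,D)$ switch from $(g^2,\sqrt g)$ to $(1,\beta/Y)$ at rate $w\beta$ and back at rate $w(1-\beta)$, with $0<\beta<1$ and $Y>0$. The stationary law is uniform in $\theta$ and gives weight $\beta$ to the second regime. The switches carry no net current, so
\begin{equation}
\dot\Sigma=(1-\beta)g^{7/2}+Y
\end{equation}
for every $w$. The transform $\hat C(i)$ is obtained by inverting a $2\times2$ matrix that is diagonal and nonsingular at $w=0$. Consequently,
\begin{equation}
\lim_{w\to0}\tau_*=(1-\beta)\sqrt g+Y=\dot\Sigma+(1-\beta)c.
\end{equation}
Any prescribed $\dot\Sigma\ge g^{7/2}$ can be matched by the choice of $Y$, with $\beta$ arbitrarily small. The supremum of $\cN_*$ at fixed $\Sigma\ge2\pi g^{7/2}$ is therefore exactly $\Sigma/2\pi+c$.

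\end{document}
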